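# All-time stability of quantum flutter and dissipationless impurity motion against integrability breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** An impurity injected into a one-dimensional Fermi or Tonks–Girardeau gas keeps part of its momentum and flutters around the value that remains. At strong coupling or supersonic injection, infinite-time results have been available only in the integrable model. We prove that they are stable. In the thermodynamic limit, at any finite repulsion and for any injected wave packet, a small mass imbalance or a weak finite-range potential changes the mean impurity momentum by an amount that is small *uniformly for all times*. We also determine the limiting velocity distribution, and show that the probability of stopping vanishes with the perturbation. The proof maps the integrable model unitarily to free fermions with a resonant level, and shows that the outgoing states of this model survive the perturbation.

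Integrable quantum systems remember their initial conditions, and a weak perturbation is usually expected to erase this memory after a long but finite time. A mobile impurity in a quantum gas is a simple setting in which to test that expectation. Mathy, Zvonarev and Demler [1] found numerically that an impurity injected into a Tonks–Girardeau (TG) gas saturates at a nonzero momentum, with oscillations that they named quantum flutter. Their variational calculations, and later matrix-product simulations [2], showed the same behavior for unequal masses over a finite time window. Dissipationless impurity motion has since been observed [3].

At equal masses the model is solvable [4]. Fredholm determinant formulas are known for the saturated momentum [5] and for its time dependence [6]. Away from this point, infinite-time results are much more limited. Kinetic theory applies at weak coupling [7]. Lychkovskiy's rigorous bounds [8] require subcritical injection, and near equal masses their explicit form excludes stopping only for $\gamma\lesssim\pi^2/4$. Neither reaches the regime of Ref. [1], where $\gamma=5$ and the injection is supersonic. Burovski *et al.* [7] stated that the saturated momentum is continuous at equal masses for any finite coupling, but gave no proof.

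We establish two results. First, the entire momentum curve, including its flutter and its plateau, is stable against integrability breaking uniformly in time. This proves the continuity stated in Ref. [7]. Second, the perturbed impurity keeps moving ballistically with probability arbitrarily close to one. Both results hold at every finite repulsion, for subsonic and supersonic injection alike.

## Physical system and main result

We use free fermions, which are equivalent to the TG gas in this problem [1], and set $\hbar=m_\uparrow=k_F=1$. In the impurity frame the Hamiltonian is

$$H=H_F+\frac{P_\downarrow^2}{2r}+\int V(dx)\,\psi^\dagger(x)\psi(x),\qquad P_\downarrow=Q-P_\uparrow .\tag{1}$$

Here $r$ is the mass ratio, $X$ is the impurity position, and $Q=-i\partial_X$ is the total momentum. The operators $H_F\ge0$ and $P_\uparrow$ are the energy and momentum of the gas, measured from the Fermi sea $|\mathrm{FS}\rangle$, with dispersion $\xi(k)=(k^2-1)/2$.

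The interaction is $V=g\delta+V'$, where $g=\gamma/\pi\in(0,\infty)$ and $V'$ is a real measure supported in a fixed bounded interval. Integrability breaking is measured by

$$\vartheta=|r-1|+\int|V'|(dx).$$

We write $H_0$ for the integrable Hamiltonian, $\vartheta=0$. The gas is infinite, so the thermodynamic limit precedes all others.

The polaron of $H_0$ is labeled by a real rapidity $\lambda$ [4,5]. Define

$$w_\lambda(k)=\frac{g/2\pi}{(k-\lambda)^2+g^2/4},\qquad \chi_\lambda(k)=\int_k^\infty w_\lambda(k')\,dk' .$$

The polaron momentum, energy and velocity are

$$Q_\lambda=-1+\int_{-1}^1\chi_\lambda\,dk,\qquad E_\lambda=\frac12+\int_{-1}^1k\chi_\lambda\,dk,\qquad u(\lambda)=\frac{\int_{-1}^1kw_\lambda\,dk}{\int_{-1}^1w_\lambda\,dk}.\tag{2}$$

Every normalized state $\Psi$ has a rapidity distribution $\mu(d\lambda)=\|(W\Psi)(\lambda)\|^2d\lambda$, where $W$ is the unitary map of Section S.2. An impurity injected with momentum amplitude $\varphi$ is described by $\Psi=\varphi(Q)|\mathrm{FS}\rangle$, and then

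$$\mu(d\lambda)=\|\varphi(K_\lambda)\,d^\dagger|\mathrm{FS}\rangle\|^2\,d\lambda .\tag{3}$$

Here $K_\lambda$ is the momentum operator of free fermions coupled to a resonant level $d$.

**Theorem.** *Fix $g\in(0,\infty)$ and a normalized state $\Psi$ of finite energy.*

*(i) In the joint limit $t\to\infty$, $\vartheta\to0$, with no relation imposed between $t$ and $\vartheta$,*

$$\langle P_\downarrow(t)\rangle_H\longrightarrow P_\infty=\int u(\lambda)\,\mu(d\lambda).\tag{4}$$

*(ii) In the same limit, the distribution of $X/t$ converges weakly to the distribution of $u(\lambda)$ under $\mu$. The latter has no atoms and is supported in $|u|\le\max|u|<1$.*

*(iii) The momentum curve is stable uniformly in time:*

$$\lim_{\vartheta\to0}\ \sup_{t\ge0}\ \big|\langle P_\downarrow(t)\rangle_H-\langle P_\downarrow(t)\rangle_{H_0}\big|=0.\tag{5}$$

## Phenomenology of the stable plateau

Ordinary perturbation theory controls the difference in Eq. (5) only for times of order $1/\vartheta$. The theorem removes this restriction. For small enough $\vartheta$, the perturbed curve follows every resolvable flutter oscillation and then stays near the plateau forever.

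Equation (4) is the rapidity-averaged polaron velocity evaluated in Ref. [5]. That work found it positive for positive injection momentum $Q$, with asymptotic form $2/(3Q)$. Whenever $P_\infty\neq0$, the theorem gives an open interval of mass ratios for which the mean momentum stays away from zero at all late times.

Part (ii) excludes stopping without any evaluation of $P_\infty$. For every $\delta>0$ there are $v_0,\vartheta_0,T>0$ such that

$$\mathrm{Prob}\big(|X|>v_0t\big)>1-\delta\qquad\text{for all }t\ge T,\ \vartheta\le\vartheta_0 .$$

## Physical mechanism behind the stability

The integrable dynamics is needed only for a finite time. During that time it splits the state into a polaron near the lower edge of the spectrum, a soft cloud of small total energy, and finitely many outgoing particles and holes. The outgoing excitations almost surely have velocities different from that of the polaron.

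After this separation, conservation of energy and momentum takes over. A state close to the spectral edge has too little excess energy to change its velocity appreciably, whether or not the Hamiltonian is integrable. The impurity therefore stays in a narrow space-time cone, and it cannot catch the excitations that have left. Since the perturbation acts only at the impurity, it never gets the further collisions that it would need to relax the momentum.

The link between edge slope and velocity appears in Ref. [2], and energy bounds on the velocity in Ref. [8]. Combining a propagation estimate with Cook's method follows the treatment of Compton scattering in Ref. [9]. The main additional ingredient here is the decomposition of an arbitrary finite-energy state at arbitrary coupling (Section S.3).

## Experimental consequences

Observing the plateau does not require exactly equal masses or a strictly zero-range interaction. In a large, cold, uniform gas, sufficiently small deviations from these conditions do not limit its lifetime.

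Part (ii) also gives a prediction for position measurements. Late-time impurity density profiles, plotted against $X/t$, should approach the distribution fixed by Eqs. (2) and (3).

## Discussion

The robustness suggested in Ref. [1] thus holds at infinite time in a neighborhood of the integrable model. The theorem has definite limits:

- It gives no rate in $\vartheta$, so it does not certify a particular mass ratio such as $r=1.2$. The permitted range depends on $g$ and $\Psi$. At weak coupling, Ref. [7] indicates that this range shrinks with $g$.
- For fixed $\vartheta\ne0$, it bounds the late-time momentum near $P_\infty$ without showing that it converges.
- It covers wave packets of arbitrarily narrow momentum width, but not exact plane waves.
- It assumes zero temperature and a free-fermion or TG host.

# Supplementary Information

## S.1 The model and its thermodynamic limit

Let $\mathcal F$ be the particle–hole Fock space built on $|\mathrm{FS}\rangle$, with fermion operators $a(h)$, $h\in L^2(\mathbb R,dk)$. Let $\Pi$ project onto $|k|<1$, and put $\omega=|\xi|$. With $d\Gamma$ denoting normal-ordered second quantization,

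$$H_F=d\Gamma(\xi),\qquad P_\uparrow=d\Gamma(k),\qquad N=d\Gamma(1).$$

The state space is $L^2(\mathbb R_X;\mathcal F)$. Both $Q$ and $N$ are conserved.

Split $\psi(x)$ at a momentum $R\geq2$. The low part has norm $O(R^{1/2})$, and the high part is bounded by $CR^{-1/2}H_F^{1/2}$. Optimizing $R$ gives

$$\|\psi(x)\Phi\|^2\le C\|\Phi\|\,\|(H_F+1)^{1/2}\Phi\|.\tag{S1}$$

Hence Eq. (1) defines $H$ as a quadratic form, and

$$\pm(H-H_0)\le C\vartheta\,(H_0+1).\tag{S2}$$

In particular $H\to H_0$ in the norm-resolvent sense. We call $\|(H_0+1)^{1/2}\Phi\|$ the *energy norm*. It controls $\|P_\downarrow\Phi\|$, and it stays bounded under $e^{-itH}$, uniformly in $t$ and small $\vartheta$.

Now take a ring of length $L=\pi M$ with $M=3^j$ fermions. Divide the $k$ axis into cells of width $2\pi/L$ centered on the ring momenta, and let $k_L$ be the center of the cell containing $k$. Replacing $k$ by $k_L$ defines $H^L$ on the same space. Functions constant on cells are the ring modes. Functions with zero mean on every cell are decoupled *spectators*, which only add their own energy and momentum.

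The free part of $H^L$ is a multiplication operator that converges pointwise. Put $G_L=(\text{free part}+z)^{-1/2}$ with $z$ large. By the splitting above, $\psi(x)G_L$ and its adjoint converge strongly and have norm $O(z^{-1/4})$ uniformly in $L$. The resolvent series therefore converges term by term, and $H^L\to H$ in the strong-resolvent sense. Thus Eq. (1) is the thermodynamic limit of the ring model.

## S.2 Resonant-level representation

On $L^2(\mathbb R)\oplus\mathbb Ce$ define the self-adjoint operator

$$D_\lambda(\phi,\phi_e)=\Big(-i\phi',\ \lambda\phi_e+\tfrac{\sqrt g}{2}\,[\phi(0^+)+\phi(0^-)]\Big),$$

with the jump condition $\phi(0^+)-\phi(0^-)=-i\sqrt g\,\phi_e$. Its generalized eigenvectors are

$$\phi(x)=e^{ikx}\big(k-\lambda-\tfrac{ig}{2}\,\mathrm{sgn}\,x\big),\qquad \phi_e=\sqrt g,\qquad k\in\mathbb R.\tag{S3}$$

Normalize them to equal $e^{ikx}/\sqrt{2\pi}$ on $\pm x>0$. This gives unitary maps $\iota^\pm_\lambda$ from $L^2(dk)$ that satisfy $D_\lambda\iota^\pm_\lambda=\iota^\pm_\lambda k$.

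Let $\mathcal F'$ be $\mathcal F$ with the mode $e$ added. Its fermion operators are $b(f)$, and we set $d=b(e)$, $n=d^\dagger d$ and $\mathcal F=\ker d$. On $\mathcal F'$, $N$ denotes the charge including the new mode, minus one.

The part of $D_\lambda$ that is off-diagonal with respect to $\Pi$ has finite rank. Hence $K_\lambda=d\Gamma(D_\lambda)=K_0+\lambda n$ is self-adjoint and implements $e^{iXD_\lambda}$. Define

$$(W\Psi)(\lambda)=\int\frac{dX}{\sqrt{2\pi}}\,e^{-iXK_\lambda}d^\dagger\Psi(X).\tag{S4}$$

This map preserves $N$ and sends $\varphi(Q)\Phi$ to $\varphi(K_\lambda)d^\dagger\Phi$. Its construction builds on the determinant wave functions of Ref. [10] and the rapidity integration of Ref. [11].

**Lemma 1.** *$W$ is unitary onto $L^2(\mathbb R_\lambda;\mathcal F')$. It maps $H_0$ to a family of operators $\mathcal E_\lambda$ satisfying*

$$e^{-it\mathcal E_\lambda}\,b^\dagger(f)\,e^{it\mathcal E_\lambda}=b^\dagger\big(e^{-it\xi(D_\lambda)}f\big).\tag{S5}$$

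*Proof. Isometry.* We use spectral averaging [12]. For $\mathrm{Im}\,z>0$, let $F_\lambda=n(K_\lambda-z)^{-1}n$ on $\mathrm{Ran}\,n$. For $\mathrm{Im}\,\lambda\le0$ this operator is analytic, and

$$\mathrm{Im}\,F_\lambda>0,\qquad \|F_\lambda\|\le(\mathrm{Im}\,z+|\mathrm{Im}\,\lambda|)^{-1},\qquad \lambda F_\lambda F_0=F_0-F_\lambda .$$

Since $F_0$ has dense range, $\lambda F_\lambda\to1$ strongly as $\lambda\to-i\infty$. The Herglotz representation then gives

$$\int d\lambda\,\mathrm{Im}\langle\Phi,F_\lambda\Phi\rangle=\pi\|\Phi\|^2 .$$

This holds for every $z$. The spectral measure of $K_\lambda$ in $\Phi$, integrated over $\lambda$, is therefore $\|\Phi\|^2dQ$. Polarization shows that $W$ is an isometry.

*Surjectivity.* Let $\Xi(\lambda)$ be smooth with compact support. Then

$$(W^*\Xi)(X)=\int\frac{d\lambda}{\sqrt{2\pi}}\;d\,e^{iXK_\lambda}\Xi(\lambda).\tag{S6}$$

Put $y=-i\partial_\lambda$ and

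$$y(X)=e^{-iXK}ye^{iXK}=y+\int_0^Xe^{-isK}ne^{isK}ds .$$

The projection $\mathbf 1(y>0)$ has kernel $\frac12\delta(\lambda'-\lambda)+\frac{i}{2\pi}\mathrm{P.V.}(\lambda'-\lambda)^{-1}$. Using $K_\lambda-K_{\lambda'}=(\lambda-\lambda')n$, we find

$$\frac{d}{dX}\langle\Xi,\mathbf 1(y(X)>0)\,\Xi\rangle=\|(W^*\Xi)(X)\|^2.\tag{S7}$$

Next, $e^{-isK}ne^{isK}=b^\dagger(e_s)b(e_s)$ with $e_s=e^{-isD_\lambda}e$. For $s>0$,

$$e_s=\Big(-i\sqrt g\,e^{-(i\lambda+g/2)(s-x)}\mathbf 1_{0<x<s},\ e^{-(i\lambda+g/2)s}\Big),$$

and there is a mirror formula for $s<0$. Thus $|\langle e_s,e_{s'}\rangle|=e^{-g|s-s'|/2}$, and

$$\langle e_s,\Pi e_s\rangle\to\nu(\lambda)=\int_{-1}^1w_\lambda\,dk>0\qquad(|s|\to\infty).$$

The operator $X^{-1}\int_0^X|e_s\rangle\langle e_s|\,ds$ has Hilbert–Schmidt norm $O(|X|^{-1/2})$. This norm bounds the standard deviation of $X^{-1}\int_0^Xb^\dagger(e_s)b(e_s)\,ds$ in $|\mathrm{FS}\rangle$, and also its commutator with each normalized $b(f)$. That bounded average therefore tends strongly to $\nu(\lambda)$.

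It follows that $y(X)/X\to\nu$ in the strong-resolvent sense. So $\mathbf 1(y(X)>0)$ tends strongly to $1$ as $X\to+\infty$, and to $0$ as $X\to-\infty$. Integrating Eq. (S7) gives $\|W^*\Xi\|=\|\Xi\|$.

*Intertwining.* Define $K^L_\lambda$ and $W_L$ from $D^L_\lambda=D_\lambda-(k-k_L)$. On the ring modes, the eigenvectors of $D^L_\lambda$ are the periodic solutions of the form (S3). Their eigenvalues obey

$$k_m=\frac{2\pi}{L}\big[m+\chi_\lambda(k_m)\big],\qquad m\in\mathbb Z.\tag{S8}$$

Apply $d$ to a Slater determinant of these eigenvectors. The result is a determinant with one constant row and with rows $\phi_j(x_l)$, $0<x_l<L$.

For $Q=\sum_jk_j$, every term in its expansion has kinetic energy $\sum_jk_j^2/2$, impurity included. Across $x_l=0$, the row $\phi_j$ jumps by the constant $-ig$, so the determinant is continuous. The derivative of the row jumps by

$$gk_j=g\Big[\tfrac12\big(\phi_j(0^+)+\phi_j(0^-)\big)+\lambda\Big].$$

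The derivative of the determinant therefore jumps by $g$ times its value. These are the contact conditions. The determinant is thus an eigenvector of $H^L_0$ at total momentum $Q$, with eigenvalue

$$\mathcal E^L_\lambda=\tfrac12+\sum_j\xi(k_j)-\sum_{\rm sea}\xi .$$

Include the spectator energy in $\mathcal E^L_\lambda$. Equation (S6) then gives $e^{-itH^L_0}W_L^*=W_L^*e^{-it\mathcal E^L}$, and hence $W_Le^{-itH_0^L}=e^{-it\mathcal E^L}W_L$.

Since $\|D^L_\lambda-D_\lambda\|\le\pi/L$ and the off-diagonal parts coincide, $e^{iXK^L_\lambda}\to e^{iXK_\lambda}$ strongly. The isometry proof also applies to $W_L$. Pointwise convergence in Eq. (S4), together with equality of norms, gives $W_L\to W$ strongly.

Because $W$ is onto, $e^{-it\mathcal E^L}\to We^{-itH_0}W^*$ strongly. The limit commutes with $\lambda$, and it inherits Eq. (S5) from the quadratic operators $\mathcal E^L_\lambda$. ∎

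## S.3 The spectral edge and decomposition of states

Since $dQ_\lambda/d\lambda=\nu>0$, Eq. (2) defines a dispersion $E(Q_\lambda)=E_\lambda$ on $(-1,1)$. Extend it with period 2.

Near $\lambda=+\infty$ and $\lambda=-\infty$, the quantities $Q_\lambda$ modulo 2 and $E_\lambda$ are the same analytic functions of $1/\lambda$, and the first has nonzero derivative. Hence $E$ is real analytic and nonconstant. Moreover,

$$0\le E\le\tfrac12,\qquad E'(Q_\lambda)=u(\lambda),\qquad \max|u|<1 .$$

Put $\Lambda=\max|E''|$. Each level set of $u$ is finite, so $u(\lambda)$ has no atoms under $\mu$.

For $\lambda'>\lambda$, the function $f=\chi_{\lambda'}-\chi_\lambda$ lies between 0 and 1. Given $\int_{-1}^1f=q$, the integral $|\int_{-1}^1kf|$ is largest when $f$ fills one end of the interval. With periodicity, this yields

$$|E(Q+q)-E(Q)|\le q(2-q)/2,\qquad0\le q\le2.\tag{S9}$$

Let $[x]$ denote the distance from $x$ to $2\mathbb Z$, and define

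$$\Theta=\mathcal E_\lambda-E_\lambda+\tfrac12\,[K_\lambda-N-Q_\lambda].$$

**Lemma 2.** *For almost every $\lambda$, $\mathcal E_\lambda\ge E_\lambda$ and $\inf\mathrm{spec}\,\Theta=0$.*

*Proof.* Let $\Xi_L$ fill the levels $-(M+1)/2\le m\le(M-1)/2$ of Eq. (S8), with the spectators unexcited. It has $N=0$, momentum $Q_\lambda+O(1/L)$ and energy $E_\lambda+O(1/L)$. It differs from the ground state of $\mathcal E^L_\lambda$ only in a bounded number of levels, all within $O(1/L)$ of the Fermi points. Thus $\mathcal E^L_\lambda\ge E_\lambda-C/L$, and the lower bound passes to the limit.

Let $\Pi_L$ be the one-body projection of $\Xi_L$, and put $\zeta=k-k_L$. The difference $\Pi_L-\Pi$ acts only on ring modes and $e$, and its squared Hilbert–Schmidt norm is at most $2M+1$. The operator $\zeta$ has norm at most $\pi/L$, commutes with $\Pi$, and has no matrix elements between ring modes. So, in $\Xi_L$, the operator $K_\lambda-K^L_\lambda=d\Gamma(\zeta)$ has zero mean and variance at most

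$$\|\zeta(\Pi_L-\Pi)-(\Pi_L-\Pi)\zeta\|_{\rm HS}^2=O(1/L).$$

For a larger ring $L'$, the operator $k_{L'}-k_L$ has the same three properties. In the mean of $\mathcal E^{L'}_\lambda$ in $\Xi_L$, the terms linear in it vanish and the quadratic terms add $O(M/L^2)$. The filled spectators cancel against the subtracted sea. The mean is therefore $E_\lambda+O(1/L)$, uniformly in $L'$.

By lower semicontinuity under strong-resolvent convergence, the mean of $\mathcal E_\lambda$ is at most $E_\lambda+O(1/L)$ for almost every $\lambda$. Hence $\langle\Xi_L,\Theta\,\Xi_L\rangle\to0$. ∎

A *particle* is created by $b^\dagger(\iota^\pm_\lambda h)$ with $h$ supported in $|k|>1$. A *hole* is created by $b(\iota^\pm_\lambda h)$ with $h$ supported in $|k|<1$. Either excitation raises $\mathcal E_\lambda$ by $\omega(k)$ and changes $K_\lambda-N$ by $\pm(k-1)$. Call it *hard* if $\omega(k)>\kappa$, where $\kappa>0$ is a cutoff.

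Let $\mathcal S_\kappa$ be the common kernel of the hard annihilators. Hard creators acting on $\mathcal S_\kappa$ generate all of $\mathcal F'$. Otherwise, take a vector of bounded energy in the orthogonal complement and apply hard annihilators repeatedly. Each step lowers the upper energy bound by $\kappa$, so one reaches a nonzero vector of $\mathcal S_\kappa$ inside that complement, which is a contradiction. Thus

$$\mathcal F'\cong\mathrm{Fock}(\text{hard})\otimes\mathcal S_\kappa ,\tag{S10}$$

and $\mathcal E_\lambda$, $K_\lambda$ and $N$ are additive across the two factors. Let $\Theta_\kappa$ denote $\Theta$ evaluated on the second factor.

**Lemma 3.** *For every $\varepsilon>0$, $\mathbf 1(\Theta_\kappa\le\varepsilon)\to1$ strongly as $\kappa\to0$. Moreover,*

$$\Delta:=H_0-E(Q-N)\ge0.\tag{S11}$$

*Proof.* Since $[k-1]\le2\omega(k)$, removing an excitation cannot increase $\Theta$. The projections $\mathbf 1(\Theta_\kappa\le\varepsilon)$ therefore increase as $\kappa\downarrow0$. They dominate $\mathbf 1(\Theta\le\varepsilon)$, which is nonzero by Lemma 2.

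Their limit commutes with all particle and hole operators supported away from the Fermi points. These operators act irreducibly on $\mathcal F'$, so the limit is $1$.

Adding an excitation changes $E(K_\lambda-N)$ by at most $\omega(k)$. For holes this is Eq. (S9), and for particles it follows from $|E'|\le1$. So $W\Delta W^*$ is at least its value on the second factor, which is at least $-2\Theta_\kappa$. All these operators commute, and $\kappa\to0$ gives Eq. (S11). ∎

## S.4 Motion near the edge without integrability

Put $v=P_\downarrow/r$ and $U=E'(Q-N)$, and assume $r\ge\frac12$. Equations (S2) and (S11) give

$$H(Q)+qv+\frac{q^2}{2r}=H(Q+q)\ge E(Q+q-N)-C\vartheta\tag{S12}$$

for every real $q$.

For a compact interval $J$, let $J^\eta$ be its closed $\eta$-neighborhood. Let $\mathcal N(J,\varepsilon)$ be the spectral subspace on which $\Delta\le2\varepsilon$ and $\mathrm{dist}(U,J)\le2\Lambda\varepsilon$. Write $\Phi_t=e^{-itH}\Phi$.

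**Lemma 4.** *For $\Phi\in\mathcal N(J,\varepsilon)$, $\vartheta\le\varepsilon\le1$ and all $t$,*

$$\big|\langle\Phi_t,v\,\Phi_t\rangle-\langle\Phi,U\Phi\rangle\big|\le C\sqrt\varepsilon\,\|\Phi\|^2 .$$

*Proof.* Taylor expansion in Eq. (S12) gives

$$-q(v-U)\le H-E(Q-N)+(\Lambda/2+1)q^2+C\vartheta .$$

Both $U$ and $H-E(Q-N)$ are conserved, and the mean of the latter is $O(\varepsilon)\|\Phi\|^2$ by Eq. (S2). Take $q=\pm\sqrt\varepsilon$. ∎

The next lemma is a maximal-velocity bound of the kind studied in Ref. [13]. We prove it by the complex-momentum method of Combes and Thomas [14].

**Lemma 5.** *Given $\eta>0$, let $\varepsilon$ be sufficiently small. Then every $\Phi\in\mathcal N(J,\varepsilon)$ can be approximated in norm by vectors $\Phi^0$ with the following property. There is a family $\Phi^H$, uniformly bounded in energy norm, with $\Phi^H\to\Phi^0$ as $\vartheta\to0$ and*

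$$\|\mathbf 1(X/t\notin J^\eta)\,e^{-itH}\Phi^H\|\le C_jt^{-j}\tag{S13}$$

*for every $j$, uniformly for small $\vartheta$.*

*Proof.* By splitting $\Phi$, we may fix $N$ and assume $|x|\le\sqrt\varepsilon$, where $x=Q-Q_0$ and $u_0=E'(Q_0-N)$ lies within $2\Lambda\varepsilon$ of $J$. Define

$$R=H-E(Q_0-N)-u_0x+2\Lambda x^2,\qquad \varepsilon_1=(2+\tfrac52\Lambda)\varepsilon ,$$

and let $R_0$ be its value at $\vartheta=0$. The spectral support of $\Phi$ for $R_0$ lies in $[0,\varepsilon_1]$. For small $\vartheta$ we also have $R\ge-\varepsilon_1$.

Choose $G\in C_c^\infty(-2\varepsilon_1,2\varepsilon_1)$ equal to 1 on $[0,\varepsilon_1]$. Approximate $\Phi$ by a vector $\phi$ with compact support in $X$, and set $\Phi^H=G(R)\phi$. Continuity at $\vartheta=0$ and the energy bound follow from Eq. (S2).

For $1\le\tau\le t$, Fourier transform $G(y)e^{\tau y}$ to obtain

$$e^{-it(H-u_0Q)}G(R)=\int d\sigma\,\hat G_\tau(\sigma)\,e^{-Z},\qquad Z=(\tau+i\sigma)R+it(H-u_0Q),$$

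where, for every $l$,

$$|\hat G_\tau(\sigma)|\le C_l\,e^{2\varepsilon_1\tau}\tau^l(1+|\sigma|)^{-l}.$$

The forms $Z(Q)$ are sectorial and analytic in $Q$. Conjugation by $e^{sX}$ replaces $Q$ by $Q+is$. With $q=-(t+\sigma)s/\tau$ and $q'=-\sigma s/\tau$,

$$\tau^{-1}\mathrm{Re}\,Z(Q+is)=R+q(v-u_0)+4\Lambda q'x-\Big(\frac1{2r}+2\Lambda\Big)s^2 .$$

Equation (S12) gives

$$R+q(v-u_0)\ge\Lambda x^2-(\Lambda+1)q^2-\varepsilon_1 .$$

Completing the square in $x$, we obtain, for $|\sigma|\le t$,

$$\mathrm{Re}\,Z(Q+is)\ge-\tau\big[\varepsilon_1+C_1(ts/\tau)^2\big],\qquad C_1=10\Lambda+5 .$$

Put $\eta_1=\eta/2$ and choose $s=\pm\eta_1\tau/(2C_1t)$. Then

$$\|\mathbf 1(|X|>\eta_1t)\,e^{-Z}\phi\|\le C\exp\Big[\varepsilon_1\tau-\frac{\eta_1^2\tau}{4C_1}\Big].$$

Require $\varepsilon_1\le\eta_1^2/(24C_1)$ and $2\Lambda\varepsilon\le\eta_1$. The region $|\sigma|\le t$ then contributes $O(\tau^2e^{-3\varepsilon_1\tau})$. The region $|\sigma|>t$ contributes $O(\tau^le^{3\varepsilon_1\tau}t^{1-l})$, because $\|e^{-Z}\|\le e^{\varepsilon_1\tau}$.

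For large $t$, take $\tau=(j+1)\ln t/(3\varepsilon_1)$ and $l=2j+3$. Both contributions are $O(t^{-j})$. Finally, the factor $e^{itu_0Q}$ only translates $X$ by $u_0t$. ∎

## S.5 Outgoing particles and holes

Write $\Phi\simeq\Phi'$ when $\|\Phi-\Phi'\|\to0$ in the joint limit $t\to\infty$, $\vartheta\to0$.

The laboratory-frame fermion operators are $A^\dagger(h)=a^\dagger(e^{ikX}h)$. They commute with $X$ and $P_\downarrow$. Put $h_t=e^{-it\xi}h$, and let $h_t(x)$ be the corresponding wave packet in position space. Throughout this section, $\varepsilon$ is as small as Lemma 5 requires.

**Lemma 6.** *Let $Y(t)$ be a finite product of operators $A(h_t)$ and $A^\dagger(h_t)$, with each $h\in C_c^\infty$ supported outside $J^\eta$. For $\Phi\in\mathcal N(J,\varepsilon)$, the limit*

$$Y_+\Phi=\lim_{t\to\infty}e^{itH_0}Y(t)e^{-itH_0}\Phi$$

*exists, and $Y(t)e^{-itH}\Phi\simeq e^{-itH}Y_+\Phi$.*

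*Proof.* Since $Y(t)$ is uniformly bounded, it suffices to treat the families $\Phi^H$ of Lemma 5.

For a vector $\Upsilon$ of finite energy, differentiate $\langle\Upsilon_t,Y(t)\Phi^H_t\rangle$. The kinetic terms cancel. Anticommuting the fields through $Y(t)$ leaves finitely many terms of the forms

$$\big\langle\psi(x)\Upsilon_t,\;Y'\,h_t(X+x)\,\Phi_t^H\big\rangle,\qquad\big\langle\Upsilon_t,\;Y'\,\overline{h_t(X+x)}\,\psi(x)\Phi_t^H\big\rangle,$$

integrated against $V(dx)$, with $Y'$ bounded.

For $X/t\in J^\eta$, nonstationary phase makes $h_t(X+x)$ smaller than any power of $1/t$. Outside this cone, Eq. (S13) applies. So $\|h_t(X+x)\Phi^H_t\|$ decays faster than any power. By Eq. (S1), so does $\|\psi(x)h_t(X+x)\Phi^H_t\|$.

The vectors $e^{itH}Y(t)e^{-itH}\Phi^H$ are therefore Cauchy in the dual of the energy norm, uniformly in small $\vartheta$. They are also uniformly bounded in the energy norm, because each $h$ has compact support. Interpolation makes them uniformly Cauchy in the Hilbert norm.

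At each fixed time these vectors are continuous at $\vartheta=0$. Uniform convergence then gives the joint limit. ∎

Let $S$ be a compact set of rapidities with $u(S)\subset J$. Take finitely many orthonormal functions $h_i\in C_c^\infty$. Each is supported outside $J^\eta$, on one side of $J$, and either inside or outside the Fermi sea.

Use $\iota_\lambda=\iota^+_\lambda$ for supports to the right of $J$, and $\iota_\lambda=\iota^-_\lambda$ for supports to the left. On states with rapidity in $S$, define

$$B_i^\dagger=-W^*b^\dagger(\iota_\lambda h_i)W,\qquad C_i^\dagger(t)=A^\dagger(h_{i,t})$$

for particles, and take the adjoints of the right-hand sides for holes. For an index set $\alpha$, let $B^\dagger_\alpha$ and $C^\dagger_\alpha(t)$ be the ordered products.

**Lemma 7.** *Suppose that $\Phi\in\mathcal N(J,\varepsilon)$ has rapidity in $S$, and that $B_i\Phi=0$ for all $i$. Then*

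$$C_i(t)e^{-itH}\Phi\simeq0,\qquad e^{-itH}B^\dagger_\alpha\Phi\simeq C^\dagger_\alpha(t)\,e^{-itH}\Phi .\tag{S14}$$

*Proof.* By Lemma 6, it suffices to take $H=H_0$. Write $\mathbf 1_t=\mathbf 1(X/t\in J^\eta)$.

For $X/t\in J^\eta$, the packet $e^{ikX}h_{i,t}$ lies a distance of order $t$ from the origin. It lies on the side where the chosen eigenvectors (S3) are unmodified plane waves. Nonstationary phase gives

$$\|\iota_\lambda(e^{ikX}h_{i,t})-(e^{ikX}h_{i,t}\oplus0)\|=O(t^{-j})$$

for every $j$, uniformly in $\lambda\in S$.

Insert this in Eq. (S6), use Eq. (S5), anticommute $d$ with the fermion operator, and integrate over the cone. For any $\Phi'$ with rapidity in $S$, we obtain

$$\mathbf 1_t\big[e^{-itH_0}B_i^\dagger\Phi'-C_i^\dagger(t)e^{-itH_0}\Phi'\big]\to0 .$$

The same holds for the annihilators. It also holds for products, since $\mathbf 1_t$ commutes with every $C_i(t)$ and $C_i^\dagger(t)$.

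By Lemma 5, $e^{-itH_0}\Phi$ concentrates in the cone. The first relation in Eq. (S14) follows. The anticommutation relations then give

$$\|C^\dagger_\alpha(t)e^{-itH_0}\Phi\|\to\|\Phi\|=\|B^\dagger_\alpha\Phi\| .$$

Thus the part of $e^{-itH_0}B^\dagger_\alpha\Phi$ inside the cone exhausts its norm. This proves the second relation. ∎

## S.6 Proof of the theorem

Fix $0<\delta<1$. We apply to $\Psi$ a sequence of mutually commuting projections, each of which commutes with $H_0$. Each can be chosen to have arbitrarily small cost in energy norm.

1. Restrict to $H_0\le E_*$ and to a compact set of rapidities.
2. Choose a small $\eta_0\le\delta$, and remove the configurations with a hole within $3\eta_0$ of $u(\lambda)$. The cost vanishes with $\eta_0$ by Eq. (S10), because $\max|u|<1$.
3. Restrict $u(\lambda)$ to finitely many disjoint closed intervals $J$ of length at most $\eta_0$. This is possible because its distribution has no atoms. Choose $\eta\le\eta_0$ so that the sets $J^\eta$ are disjoint.
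4. Choose $\varepsilon\le\delta^2$ small enough for Lemma 5. Then choose $\kappa$ small and restrict to $\Theta_\kappa\le\varepsilon$, using Lemma 3.

For each $J$, the hard excitations now lie in $\{\kappa<\omega<E_*\}\setminus J^{2\eta_0}$, and there are at most $E_*/\kappa$ of them. Choose an orthonormal basis for this set consisting of $C_c^\infty$ functions, each supported in one component.

Expand the first factor of Eq. (S10) in this basis and truncate the expansion. All terms have energy below a fixed bound, so the truncations converge in energy norm. We obtain a finite sum

$$\Psi'=\sum_{J,\alpha}B^\dagger_{J\alpha}\Phi_{J\alpha}$$

within $\delta$ of $\Psi$ in energy norm.

Each $\Phi_{J\alpha}$ has no hard excitations and has spectral support in $\Theta\le\varepsilon$. On it, therefore, $\Delta\le2\varepsilon$ and $|U-u(\lambda)|\le2\Lambda\varepsilon$. Hence $\Phi_{J\alpha}\in\mathcal N(J,\varepsilon)$, and Lemma 7 gives

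$$e^{-itH}\Psi'\simeq\sum_{J,\alpha}C^\dagger_{J\alpha}(t)\,e^{-itH}\Phi_{J\alpha}.\tag{S15}$$

**Part (ii).** By Lemma 5, the terms labeled $J$ concentrate in $X/t\in J^\eta$. These cones are disjoint and have width at most $3\delta$. For any bounded Lipschitz function $f$, the mean of $f(X/t)$ is thus within $O(\delta)+o(1)$ of $\int f(u(\lambda))\,d\mu$. Let $\delta\to0$.

**Part (i).** Both sides of Eq. (S15) are bounded in energy norm, so their mean momenta agree in the limit.

Cross terms between different $J$ vanish. To see this, insert a smooth function of $X/t$ that separates the cones; its commutator with $P_\downarrow$ is $O(1/t)$.

Within one $J$, the operators $C$ commute with $P_\downarrow$. The anticommutation relations and Eq. (S14) give

$$C_{J\alpha}(t)\,C^\dagger_{J\beta}(t)\,e^{-itH}\Phi_{J\beta}\simeq\delta_{\alpha\beta}\,e^{-itH}\Phi_{J\beta},$$

where $C_{J\alpha}$ is the adjoint of $C^\dagger_{J\alpha}$. Only diagonal terms remain. By Lemma 4, their sum is

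$$\sum_{J,\alpha}\langle\Phi_{J\alpha},u(\lambda)\Phi_{J\alpha}\rangle+O(\sqrt\varepsilon)+o(1)=P_\infty+O(\delta)+o(1).$$

The constants in these estimates do not depend on the number of terms, because $\sum\|\Phi_{J\alpha}\|^2=\|\Psi'\|^2$. Replacing $\Psi'$ by $\Psi$ costs $O(\delta)$, uniformly in time. Let $\delta\to0$.

**Part (iii).** By part (i), both curves are within $\delta$ of $P_\infty$ for $t\ge T$ and $\vartheta\le\vartheta_0$. On $[0,T]$, Eq. (S2) gives $e^{-itH}\Psi\to e^{-itH_0}\Psi$ uniformly, while $\|P_\downarrow e^{-itH}\Psi\|$ stays bounded. The curves therefore converge uniformly on this interval too, which proves Eq. (5). ∎
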